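# A short, classification-free proof that eigenspace posets of unitary reflection groups are Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koonin proved that the poset of $\zeta$-eigenspaces of a unitary reflection group is Cohen–Macaulay over $\mathbb Z$, using the Shephard–Todd classification and large machine computations. We give a short uniform proof. It yields the stronger homotopy Cohen–Macaulay property and applies to all reflection cosets.

## 1. Introduction

Let $V$ be a finite-dimensional complex vector space and $G\subset GL(V)$ a finite group generated by reflections. The trivial group is allowed. A *reflection coset* is a set $\gamma G$, where $\gamma\in GL(V)$ has finite order and normalises $G$. For a root of unity $\zeta$, let
$$\mathcal S^V_\zeta(\gamma G)=\{\ker(x-\zeta): x\in\gamma G\},$$
ordered by reverse inclusion.

Call a finite simplicial complex of dimension $d$ *spherical* if it is $(d-1)$-connected. This includes cones and all complexes of dimension at most $0$, the empty complex among them. A finite poset $P$ is *homotopy Cohen–Macaulay* if, in its order complex $\Delta(P)$, the link of every chain is spherical, including the link of the empty chain. By the Hurewicz theorem, the reduced integral homology of each link then vanishes outside its top dimension. That is, $P$ is Cohen–Macaulay over $\mathbb Z$.

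**Theorem.** *For every reflection coset $\gamma G$ and every root of unity $\zeta$, the poset $\mathcal S^V_\zeta(\gamma G)$ is homotopy Cohen–Macaulay. In particular, $\mathcal S^V_\zeta(G)$ is Cohen–Macaulay over $\mathbb Z$ for every unitary reflection group $G$.*

### Previous results

The study of these posets was proposed by Lehrer and Taylor [LT, Appendix C].

Koonin [K1, Theorem 1.1] proved the last sentence of the Theorem. His proof describes the intervals of the poset using the classification of reflection cosets. It treats the groups $G(r,p,n)$ in a separate paper [K2], by shelling subposets of Dowling lattices. It then requires the homology of six exceptional posets, computed by machine. He records the case of general cosets as open [K1, end of §5].

Independently, Miller [Mr, Theorem 1.1] proved that the poset, with bounds adjoined, is CL-shellable for $G(r,p,n)$ and for the exceptional groups other than $E_6,E_7,E_8$. His proof is also case by case. He asked whether the poset is always homotopy Cohen–Macaulay [Mr, Question A, weak version].

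### What is new

The proof below uses no classification, no reduction to irreducible groups, no computer and no result from [K1, K2, Mr]. To my knowledge it is the first uniform proof. It also answers Koonin's question on cosets and the weak version of Miller's question. It does not address shellability.

The idea is that the union of the eigenspaces is defined by exactly as many equations as its codimension. Morse theory then shows that its intersection with the unit sphere has small, highly connected neighbourhoods. The order complex of the nonzero eigenspaces is a homotopy retract of such a neighbourhood.

Several ingredients have known sources. Lemma 1 is the Morse-theoretic argument of Milnor [M2, §5] and Hamm [H]. Lemma 2 is an explicit form of a small part of the Ziegler–Živaljević decomposition [ZZ]. The linear algebra in Lemma 4(a) is familiar from the study of reflection length (compare [BW]). Lemma 5 is due to Springer [Sp]. Dufresne and Jeffries [DJ] use a related principle in the opposite direction, bounding numbers of equations by poset homology. All the lemmas are proved here in full.

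### Standard facts used

None of the following depends on the classification.

* **Chevalley's theorem** ([C]; [LT, Chapter 3]). The algebra $\mathbb C[V]^G$ is generated by $\dim V$ algebraically independent homogeneous polynomials. As for any finite group, the invariants separate orbits.
* **Steinberg's theorem** ([St]; [LT, §9.7]). The pointwise stabiliser $G_Y$ of a subspace $Y$ is generated by the reflections it contains.
* **Basic Morse theory** [M1, §§3, 6]. Morse functions on a closed manifold are $C^2$-dense. If $b$ is a regular value of a Morse function $\psi$, then the manifold is obtained from $\{\psi\le b\}$, up to homotopy, by attaching one $k$-cell for each critical point of index $k$ in $\{\psi>b\}$.
* **Joins.** The join of a $p$-connected complex and a $q$-connected complex is $(p+q+2)$-connected. Hence a join of spherical complexes is spherical.

## 2. Subspace arrangements defined by few equations

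In this section $W$ is a Hermitian space of complex dimension $n$, and $S$ is its unit sphere. Homogeneous polynomials are assumed to have positive degree.

**Lemma 1.** *Let $K\subseteq S$ be the common zero set in $S$ of homogeneous polynomials $f_1,\dots,f_c$, and suppose that $a=n-c\ge2$. For every open $U\subseteq S$ containing $K$, there is an $(a-2)$-connected set $N$ with $K\subseteq N\subseteq U$.*

*Proof.* Replacing the $f_j$ by powers, assume that they all have degree $m$. Put $\varphi=\sum_j|f_j|^2$. We first show that every critical point $z$ of $\varphi|_S$ with $\varphi(z)>0$ has index at least $a$, meaning that the Hessian has at least $a$ negative eigenvalues.

Let $T\subseteq W$ be the common kernel of the differentials $(df_j)_z$. It is a complex subspace of real dimension at least $2a$. The real linear form $d\varphi_z$ on $W$ is nonzero, since $d\varphi_z(z)=2m\varphi(z)$. As $z$ is critical, the kernel of this form is therefore exactly the tangent space of $S$ at $z$. The form vanishes on $T$, so $T$ is tangent to $S$.

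For $w\in T$ and real $t$, we thus have
$$|z+tw|^2=1+t^2|w|^2,\qquad f_j(z+tw)=f_j(z)+t^2q_j(w)+O(t^3),$$
where the $q_j$ are complex quadratic forms. Hence
$$\varphi\left(\frac{z+tw}{|z+tw|}\right)=\frac{\sum_j|f_j(z+tw)|^2}{(1+t^2|w|^2)^m}=\varphi(z)+t^2h(w)+O(t^3),$$
where
$$h(w)=2\operatorname{Re}\sum_j\overline{f_j(z)}\,q_j(w)-m\varphi(z)|w|^2 .$$
So the Hessian of $\varphi|_S$ restricts to $2h$ on $T$. Since $q_j(iw)=-q_j(w)$,
$$h(w)+h(iw)<0\qquad\text{for }0\ne w\in T.$$
Write $T=T_-\oplus T_+$ as a real vector space, with $h$ negative definite on $T_-$ and nonnegative on $T_+$. Then $h$ is negative definite on each of $T_-$ and $iT_+$. One of these has real dimension at least $a$, which proves the index bound.

By compactness, choose $\varepsilon>0$ with $\{z\in S:\varphi(z)<4\varepsilon\}\subseteq U$. At every point of the compact set $A=\{z\in S:\varphi(z)\ge\varepsilon\}$, either $\varphi|_S$ has nonzero differential or its Hessian has at least $a$ negative eigenvalues. This condition persists under $C^2$-small perturbations. So there is a Morse function $\psi$ on $S$, with $|\psi-\varphi|<\varepsilon$, whose critical points in $A$ all have index at least $a$.

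Choose a regular value $b\in(2\varepsilon,3\varepsilon)$ of $\psi$ and put $N=\{\psi\le b\}$. Then $K\subseteq N\subseteq U$ and $S\setminus N\subseteq A$. Thus $S$ is obtained from $N$, up to homotopy, by attaching cells of dimension at least $a$. This does not change $\pi_k$ for $k\le a-2$. Since $S=S^{2n-1}$ is $(a-2)$-connected, so is $N$. ∎

By an *arrangement* in $W$ we mean a finite set $L$ of complex subspaces that contains the zero subspace and is closed under intersection. Write $L^+$ for the set of its nonzero members, ordered by inclusion.

**Lemma 2.** *Let $L$ be an arrangement, $\Delta=\Delta(L^+)$ and $K=S\cap\bigcup_{X\in L}X$. There are an open set $U\subseteq S$ containing $K$ and continuous maps $s:\Delta\to K$ and $\rho:U\to\Delta$ such that $\rho s$ is homotopic to the identity.*

*Proof.* Write $[X]$ for the vertex of $\Delta$ corresponding to $X\in L^+$. For $Y\in L^+$, let $\Delta_Y$ be the subcomplex of chains of subspaces contained in $Y$. It is a cone with apex $[Y]$.

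For each $X\in L^+$, choose $v_X\in X$ lying in no member of $L$ properly contained in $X$. Along any chain these vectors are linearly independent, so we may define
$$s\Big(\sum t_X[X]\Big)=\frac{\sum t_Xv_X}{\big|\sum t_Xv_X\big|}.$$
Clearly $s(\Delta_Y)\subseteq S\cap Y$.

For $X\in L^+$, define a continuous function on $S$ by
$$\lambda_X(v)=\max\Big\{0,\ \min_{Y\in L,\ Y\not\supseteq X}\operatorname{dist}(v,Y)-\operatorname{dist}(v,X)\Big\}.$$
The minimum is over a nonempty set, because $0\in L$. By definition,
$$\lambda_X(v)>0\iff\text{every }Y\in L\text{ with }\operatorname{dist}(v,Y)\le\operatorname{dist}(v,X)\text{ contains }X.\tag{$*$}$$
In particular, the $X$ with $\lambda_X(v)>0$ form a chain. On the open set $U=\{\sum_X\lambda_X>0\}$ we therefore have a continuous map
$$\rho(v)=\frac{\sum_X\lambda_X(v)[X]}{\sum_X\lambda_X(v)}\in\Delta .$$
If $v\in K$ and $X$ is the smallest member of $L$ containing $v$, then $\lambda_X(v)>0$ by $(*)$. So $K\subseteq U$. Also by $(*)$, if $v\in Y\in L$ and $\lambda_X(v)>0$, then $X\subseteq Y$. So $\rho(S\cap Y)\subseteq\Delta_Y$.

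Thus both $\rho s$ and the identity map each $\Delta_Y$ into itself. Construct a homotopy between them with the same property, one simplex at a time in order of dimension. If $\sigma$ has largest vertex $[Y]$, the homotopy is already defined on the boundary of $\sigma\times[0,1]$, with values in $\Delta_Y$. It extends over $\sigma\times[0,1]$ because $\Delta_Y$ is contractible. ∎

**Proposition 3.** *Let $L$ be an arrangement whose union is the common zero set of $c$ homogeneous polynomials, and whose members all have codimension at least $c$. Then $\Delta(L^+)$ is spherical.*

*Proof.* Put $a=n-c$ and $\Delta=\Delta(L^+)$. Members of $L^+$ have dimension between $1$ and $a$, so $\dim\Delta\le a-1$. We may therefore assume $a\ge2$. Take $U,s,\rho$ from Lemma 2, and then $N$ from Lemma 1. The identity of $\Delta$ is homotopic to the composite
$$\Delta\xrightarrow{\ s\ }N\xrightarrow{\ \rho\ }\Delta .$$
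Since $N$ is $(a-2)$-connected, so is $\Delta$. ∎

## 3. Fixed spaces of a reflection coset

Let $\gamma G=G\gamma$ be a reflection coset in $V$. Write $V^x=\ker(x-1)$ and
$$P=\{V^x:x\in\gamma G\}.$$
Fix a Hermitian inner product invariant under the finite group $\langle G,\gamma\rangle$. Every element $x$ of this group is then unitary, so $\operatorname{im}(x-1)=(V^x)^\perp$.

**Lemma 4.** *Let $X,Z\in P$.*

*(a) If $H$ is a reflecting hyperplane of $G$, then $X\cap H\in P$.*

*(b) $X\cap Z\in P$.*

*(c) If $Z\subsetneq X$, then $Z$ lies in a hyperplane of $X$ that belongs to $P$.*

*Proof.* Write $X=V^x$ and $Z=V^z$ with $x,z\in\gamma G$.

(a) We may assume $X\not\subseteq H$, so that $X+H=V$. Let $r\in G$ be a reflection with $V^r=H$. If $xv=rv$, then
$$xv-v=rv-v\in X^\perp\cap H^\perp=(X+H)^\perp=0,$$
so $v\in X\cap H$. Conversely, $v\in X\cap H$ implies $xv=rv$. Hence $X\cap H=V^{r^{-1}x}\in P$.

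(b) We have $X\cap Z=X\cap V^g$, where $g=x^{-1}z\in G$. By Steinberg's theorem, $g$ is a product of reflections of $G$ whose hyperplanes $H_1,\dots,H_k$ contain $V^g$. Since $g$ fixes their intersection pointwise, that intersection equals $V^g$. So
$$X\cap Z=X\cap H_1\cap\dots\cap H_k,$$
which lies in $P$ by repeated use of (a).

(c) If $Z\subsetneq X$, then some $H_j$ in this formula does not contain $X$. The hyperplane $X\cap H_j$ of $X$ contains $Z$, and it belongs to $P$ by (a). ∎

**Lemma 5** (Springer). *For some $c\ge0$, the union of the members of $P$ is the common zero set of $c$ homogeneous polynomials, and every member of $P$ has codimension at least $c$.*

*Proof.* Let $n=\dim V$, and let $I$ be the ideal of $\mathbb C[V]^G$ consisting of the invariants with no constant term. The map $f\mapsto f\circ\gamma$ is a graded automorphism of $\mathbb C[V]^G$ of finite order. So $I^2$ has a complement in $I$ with a basis of homogeneous eigenvectors. This basis generates $\mathbb C[V]^G$, and by Chevalley's theorem it has $n$ elements $f_1,\dots,f_n$. Write $f_j\circ\gamma=\epsilon_jf_j$, numbered so that $\epsilon_j\ne1$ exactly when $j\le c$.

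A vector $v$ is fixed by some element of $G\gamma$ if and only if $\gamma v\in Gv$. Since invariants separate orbits, this holds if and only if $f_j(\gamma v)=f_j(v)$ for all $j$. That condition is equivalent to
$$f_1(v)=\dots=f_c(v)=0.$$

The only common zero of $f_1,\dots,f_n$ is the origin. Hence, on any $X\in P$, the only common zero of the $n-c$ homogeneous polynomials $f_{c+1},\dots,f_n$ is the origin. This forces $\dim X\le n-c$. ∎

## 4. Proof of the Theorem

We have $\ker(x-\zeta)=V^{\zeta^{-1}x}$, and $\zeta^{-1}\gamma G$ is again a reflection coset. So we may assume $\zeta=1$. Reversing the order does not change the order complex, so we work with the set $P$ of Section 3, ordered by inclusion.

By Lemma 4(b), $P$ has a least element. Thus the link $\Delta(P)$ of the empty chain is a cone. The link of a chain $X_0\subsetneq\dots\subsetneq X_k$ is the join of the order complexes of
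$$P_{<X_0},\quad (X_0,X_1),\quad\dots,\quad (X_{k-1},X_k),\quad P_{>X_k},$$
where parentheses denote open intervals. It suffices to show that each factor is spherical. The first factor is empty or a cone. The others are covered by Proposition 3, as follows.

**Open intervals $(Y,X)$.** By Lemma 4(b),
$$L=\{Z/Y: Z\in P,\ Y\subseteq Z\subsetneq X\}$$
is an arrangement of proper subspaces of $X/Y$, and $L^+\cong(Y,X)$. By Lemma 4(c), its union is a nonempty finite union of hyperplanes. This is the zero set of a single product of linear forms, so Proposition 3 applies with $c=1$.

**Upper sets $P_{>Y}$.** Write $Y=V^y$ with $y\in\gamma G$, and put $W=Y^\perp$. The elements of $\gamma G$ that fix $Y$ pointwise are exactly those of $yG_Y$. Each such element $x$ preserves $W$, and $V^x=Y\oplus W^x$. Therefore
$$L=\{W^x:x\in yG_Y\}$$
satisfies $L^+\cong P_{>Y}$ and contains $W^y=0$. It is closed under intersection by Lemma 4(b).

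By Steinberg's theorem, $G_Y$ acts on $W$ as a reflection group. The element $y$ has finite order and normalises $G_Y$. So $yG_Y$ restricts to a reflection coset in $W$. Lemma 5, applied to this coset, says that $L$ satisfies the hypotheses of Proposition 3.

Every link is therefore spherical, which proves the Theorem. ∎
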